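\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fz}{\mathfrak{z}}
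\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\title[A short construction of HYM connections on pullbacks]{A short construction of hermitian Yang--Mills connections on pullback bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sektnan and Tipler on the existence and convergence of hermitian Yang--Mills connections, for adiabatic classes, on the pullback of a semistable bundle along a holomorphic submersion. A single contraction solves the equation up to a finite dimensional error. The Chern--Weil formula and Brouwer's theorem then provide extension parameters for which this error vanishes. The proof uses no higher order approximate solutions, Kuranishi slices or moment maps.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By the theorem of Donaldson and Uhlenbeck--Yau \cite{Don,UY}, a slope stable bundle on a compact K\"ahler manifold carries a hermitian Yang--Mills (HYM) connection. That theorem does not say how the connection behaves when the K\"ahler metric degenerates. Sektnan and Tipler \cite{ST} answered this question for bundles pulled back along a submersion whose fibres collapse. In this paper we give a simpler proof of their main result.

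Let $\pi:X\to B$ be a holomorphic submersion of compact connected complex manifolds, whose fibres are connected of dimension $m\geq 0$, and let $n=\dim B$. Fix a K\"ahler form $\om_B$ on $B$, and a closed real $(1,1)$-form $\om_X$ on $X$ that is positive on the fibres. For example, $\om_B\in c_1(L)$ and $\om_X\in c_1(H)$ with $L$ ample and $H$ relatively ample. The form $\om_X+k\pi^*\om_B$ is K\"ahler for $k\gg0$. For a vector bundle $\cF$ on $B$, the slope of $\pi^*\cF$ is the polynomial
$$
\mu_k(\cF)=\frac{c_1(\pi^*\cF)\cdot[\om_X+k\pi^*\om_B]^{n+m-1}}{\rank \cF}.
$$
We write $\mu_\infty(\cF)<\mu_\infty(\cF')$ if $\mu_k(\cF)<\mu_k(\cF')$ for all $k\gg0$, and similarly for $=$ and $\leq$.

Let $E$ be a slope semistable vector bundle on $(B,[\om_B])$, with a Jordan--H\"older filtration $0=\cF_0\subset\cF_1\subset\dots\subset\cF_\ell=E$. Put $\cG_i=\cF_i/\cF_{i-1}$ and $\Gr(E)=\bigoplus_i\cG_i$. The hypotheses of \cite{ST} are:
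\begin{enumerate}
\item[$(H1)$] $E$ has only one Jordan--H\"older filtration;
\item[$(H2)$] $\cG_i\not\simeq\cG_j$ when $i\neq j$;
\item[$(H3)$] every $\cG_i$ is a vector bundle.
\end{enumerate}
As in \cite{ST}, a HYM connection on $\pi^*E$ is unitary for a fixed hermitian metric, and its $(0,1)$-part is gauge equivalent to the Dolbeault operator of $\pi^*E$. We denote by $\|\cdot\|_d$ the Sobolev $L^2_d$ norm for a fixed metric on $X$. The following is \cite[Theorem 1.4]{ST}, with a rate of convergence.

\begin{theorem}
\label{thm:main}
Let $E$ be semistable and satisfy $(H1)$--$(H3)$, with $\mu_\infty(\cF_j)<\mu_\infty(E)$ for $1\leq j\leq\ell-1$. Let $A$ be the Chern connection of a direct sum of Hermite--Einstein metrics on the $\cG_i$, with respect to $\om_B$. Then for every $k\gg0$, the bundle $\pi^*E$ carries a connection $A_k$ that is HYM for $\om_X+k\pi^*\om_B$, and for every $d$,
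$$
\|A_k-\pi^*A\|_d=O(k^{-1/2}).
$$
\end{theorem}

The case $\ell=1$ is the stable case \cite[Theorem 1.1]{ST}, which needs no separate treatment. Our argument also allows equalities between the slopes, and so yields \cite[Corollary 1.6]{ST}.

\begin{corollary}
\label{cor:stability}
Let $E$ be semistable and satisfy $(H1)$--$(H3)$. For $k\gg0$, the bundle $\pi^*E$ is semistable (resp.\ stable) if and only if $\mu_\infty(\cF_j)\leq\mu_\infty(E)$ (resp.\ $<$) for $1\leq j\leq\ell-1$. When it is semistable, the $\pi^*\cF_j$ with $\mu_\infty(\cF_j)=\mu_\infty(E)$ form a Jordan--H\"older filtration.
\end{corollary}

As in \cite{ST}, and earlier in Leung's work \cite{Leu}, we view $E$ as a small deformation of $\Gr(E)$. Rescaling the extension data gives bundles $E_t$, for $t\in[0,1]^{\ell-1}$, with $E_0=\Gr(E)$ and with $E_t\simeq E$ when all $t_j>0$. Sektnan and Tipler, adapting Fine's method \cite{Fin}, take each $t_j$ to be a suitable multiple of a power of $k$. They then build approximate solutions to all orders, by induction on the order and on the filtration, and bound the small eigenvalues of the linearisation at these approximate solutions. We replace these steps by two observations.
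\begin{enumerate}
\item The Hermite--Einstein equation is semilinear in the metric, and quadratic in its first derivatives. If one vertical derivative is given the weight $k^{1/2}$, then the quadratic term and the Green operator of $\pi^*\Gr(E)$ are both bounded uniformly in $k$. One contraction therefore solves the equation modulo $\bigoplus_i\R\Id_{\cG_i}$, for all $t$ in a small cube.
\item By the Chern--Weil formula, the remaining equations say that the second fundamental form of each $\pi^*\cF_j$ has squared $L^2$ norm equal to a small positive topological constant. This norm vanishes on the face $t_j=0$ of the cube. It is too large on the opposite face, because an extension class is non-zero. Hence there is a solution in the cube.
\end{enumerate}

\begin{remark}
Solving modulo the obstructions first is a known strategy, see \cite{Sze,BS}. The closest works are those of Clarke and Tipler \cite{CT} and of Delloque \cite{Del}, who apply it when $X=B$. They solve the finite dimensional problem on a Kuranishi slice, by moment map convexity and by a moment map flow respectively. In that case \cite{CT} removes $(H1)$, while \cite{Del} also removes $(H2)$ and obtains a square root rate as above. Klemyatin \cite{Kle} studies Uhlenbeck limits without $(H3)$. In these three papers the K\"ahler metrics do not collapse. For toric fibrations, the stability question is treated algebraically in \cite{NT}.

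Weighted norms are customary in adiabatic problems, see for instance \cite{DS}, and our linear estimate is a commutator argument of the classical kind \cite{KN}. To our knowledge, what is new here is the use of (1) and (2) to prove Theorem \ref{thm:main}.
\end{remark}

\subsection*{Outline:} Section \ref{sec:setup} recalls the standard facts that we use and introduces the family $E_t$. The uniform linear estimate is proved in Section \ref{sec:linear}. In Section \ref{sec:construction} we carry out steps (1) and (2), and deduce Theorem \ref{thm:main} and Corollary \ref{cor:stability}.

\section{The Hermite--Einstein equation, and adiabatic classes}
\label{sec:setup}

\subsection{The Hermite--Einstein equation}
We refer to \cite{Kob} for this material. Let $(V,\dbar)$ be a holomorphic vector bundle on a compact K\"ahler manifold $(M,\om)$ of dimension $N$. For a hermitian metric $h$ with Chern curvature $F_h$, put $K_h=i\Lambda_\om F_h$. The metric is \emph{Hermite--Einstein}, and its Chern connection is \emph{HYM}, if $K_h=c\Id$ for a constant $c$. Such a metric exists if and only if $V$ is polystable \cite{Kob,Don,UY}. In the proof of Theorem \ref{thm:main}, this is used only for the bundles $\cG_i$ on $B$.

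Let $\nabla=\partial+\dbar$ be the connection induced on $\End V$ by a metric $h_0$. The K\"ahler identities give, on sections,
$$
\Delta:=\nabla^*\nabla=i\Lambda_\om(\dbar\partial-\partial\dbar).
$$
Let $h=h_0(f\,\cdot,\cdot)$, where $f=\Id+u$ is $h_0$-hermitian and positive. Then $F_h=F_{h_0}+\dbar(f^{-1}\partial f)$. Since $(\dbar\partial+\partial\dbar)u=[F_{h_0},u]$, we get for any real $c$, with $\kappa=K_{h_0}-c\Id$,
\begin{equation}
\label{eq:semilinear}
f\,(K_h-c\Id)=\tfrac12\Delta u+\kappa+\tfrac12(u\kappa+\kappa u)-i\Lambda_\om(\dbar u\wedge f^{-1}\partial u).
\end{equation}
Each of the four terms on the right is $h_0$-hermitian.

If $S\subset V$ is a holomorphic subbundle and $p$ is the $h$-orthogonal projection onto $S$, the Chern--Weil formula (see e.g.\ \cite[Lemma 3.2]{Sim}) reads
\begin{equation}
\label{eq:CW}
\int_M\tr(pK_h)\,\frac{\om^N}{N!}=\frac{2\pi}{(N-1)!}\,c_1(S)\cdot[\om]^{N-1}+\int_M|\dbar p|^2_{\om,h}\,\frac{\om^N}{N!}.
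\end{equation}

\subsection{Tensors and sections on the submersion}
Rescaling the K\"ahler form does not change the HYM condition. We therefore set $\ep=k^{-1}$ and use
$$
\om_\ep=\pi^*\om_B+\ep\,\om_X,\qquad dv_\ep=\ep^{-m}\frac{\om_\ep^{n+m}}{(n+m)!}.
$$
Let $\cV=\ker d\pi$, and let $\cH$ be its $\om_X$-orthogonal complement. These complex subbundles of $TX$ are orthogonal for every $\om_\ep$. On $\cV$ we have $\om_\ep=\ep\,\om_X$. Fix $\ep_0\in(0,1)$ such that $\om_\ep$ is positive on $\cH$ for all $\ep\in[0,\ep_0]$. For $\ep>0$, the contraction of a $(1,1)$-form and the norm of a $1$-form with respect to $\om_\ep$ are
\begin{align}
\label{eq:contraction}
\Lambda_\ep\alpha&=\ep^{-1}\Lambda_\cV(\alpha|_\cV)+\Lambda_{\cH,\ep}(\alpha|_\cH),\\
\label{eq:cometric}
|\beta|^2_\ep&=\ep^{-1}\big|\beta|_\cV\big|^2_{\cV}+\big|\beta|_\cH\big|^2_{\cH,\ep},
\end{align}
where the subscripts refer to $\om_X|_\cV$ and $\om_\ep|_\cH$. The tensors $\Lambda_{\cH,\ep}$, $|\cdot|^2_{\cH,\ep}$ and $dv_\ep$ are smooth on $[0,\ep_0]\times X$, and $dv_0$ is a volume form. Also, $\Lambda_{\cH,0}\pi^*\alpha=\pi^*\Lambda_{\om_B}\alpha$. The singular term in \eqref{eq:contraction} vanishes whenever $\alpha$ has a factor of positive degree that is pulled back from $B$.

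\begin{lemma}
\label{lem:descent}
Let $V\to B$ be a holomorphic vector bundle. A smooth section of $\pi^*V$ that is holomorphic along the fibres is the pullback of a smooth section of $V$.
\end{lemma}

\begin{proof}
It is constant on each fibre, as the fibres are compact and connected. The resulting section of $V$ is smooth because $\pi$ has local sections.
\end{proof}

\subsection{The family of holomorphic structures}
From now on $E$ satisfies $(H1)$--$(H3)$. We use the family from \cite[Section 5.1]{ST}. A smooth splitting of the filtration identifies $E$ with $\Gr(E)$, so that
$$
\dbar_E=\dbar_0+\sum_{i<j}\gamma_{ij},\qquad \gamma_{ij}\in\Omega^{0,1}(B,\Hom(\cG_j,\cG_i)),
$$
where $\dbar_0$ is the Dolbeault operator of $\Gr(E)$. No gauge condition is imposed on the $\gamma_{ij}$. For $t\in[0,1]^{\ell-1}$, put
$$
\dbar_t=\dbar_0+\gamma_t,\qquad \gamma_t=\sum_{i<j}t_it_{i+1}\cdots t_{j-1}\,\gamma_{ij}.
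$$
If all $t_j>0$, then $\dbar_t=g_t^{-1}\circ\dbar_E\circ g_t$ with $g_t=\sum_i t_1\cdots t_{i-1}\Id_{\cG_i}$. By continuity, $\dbar_t^2=0$ for all $t$. We obtain holomorphic bundles $E_t$, in each of which $\cF_j=\cG_1\oplus\dots\oplus\cG_j$ is a holomorphic subbundle.

Let $h_0$ be the direct sum of Hermite--Einstein metrics that defines $A$. It is Hermite--Einstein, as the $\cG_i$ have equal slopes. Let $\nabla_t=\partial_t+\dbar_t=\nabla_0+\gamma_t-\gamma_t^*$ be the Chern connection of $(E_t,h_0)$, and $F_t$ its curvature. We keep the same notation for pullbacks to $X$ and for induced connections, and we write $\nabla=\nabla_0$. Let $W\to X$ be the real vector bundle of $h_0$-hermitian endomorphisms of $\pi^*E$, and
$$
\fz=\bigoplus_{i=1}^\ell\R\Id_{\cG_i}\subset\Gamma(X,W).
$$
Hypotheses $(H1)$ and $(H2)$ enter the proof of Theorem \ref{thm:main} only through the next lemma.

\begin{lemma}
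\label{lem:hypotheses}
The following hold.
\begin{enumerate}
\item[(i)] The space of $\nabla$-parallel sections of $W$ is $\fz$.
\item[(ii)] For $1\leq j\leq\ell-1$, the form $\pi^*\gamma_{j,j+1}$ is at positive $L^2$ distance from the $\dbar_0$-exact forms in $\Omega^{0,1}(X,\pi^*\Hom(\cG_{j+1},\cG_j))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Elements of $\fz$ are parallel. Conversely, by Lemma \ref{lem:descent}, a parallel section comes from a holomorphic endomorphism of $\Gr(E)$. Stable bundles are simple, and a non-zero map between stable bundles of equal slope is an isomorphism \cite[Section 5.7]{Kob}. So $(H2)$ gives the claim.

(ii) The form $\gamma_{j,j+1}$ is $\dbar_0$-closed, and represents the extension
$$
0\to\cG_j\to\cF_{j+1}/\cF_{j-1}\to\cG_{j+1}\to0.
$$
If this sequence split, the preimage of the summand $\cG_{j+1}$ in $\cF_{j+1}$ could replace $\cF_j$ in the filtration, contrary to $(H1)$. So $\gamma_{j,j+1}$ is not exact. Neither is its pullback, since a primitive would be holomorphic along the fibres and would descend to $B$. By Hodge theory, $\pi^*\gamma_{j,j+1}$ has a non-zero harmonic part, whose norm is the distance in question.
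\end{proof}

\subsection{Adiabatic slopes}
In what follows, $C$ denotes a positive constant that may depend on the Sobolev index, but not on $\ep$ or $t$. Define $c_\ep$ and $\delta_j(\ep)$ by
\begin{align*}
c_\ep\int_Xdv_\ep&=\frac{2\pi k^{1-n}}{(n+m-1)!}\,\mu_k(E),\\
\delta_j(\ep)&=\frac{2\pi k^{1-n}}{(n+m-1)!}\,\rank(\cF_j)\big(\mu_k(E)-\mu_k(\cF_j)\big).
\end{align*}
Let $h$ be any hermitian metric on $\pi^*E_t$, and $p_j$ the $h$-orthogonal projection onto $\pi^*\cF_j$. Formula \eqref{eq:CW} for $\om_\ep$ becomes
\begin{equation}
\label{eq:CWadiabatic}
\int_X\tr\big(p_j(K_h-c_\ep\Id)\big)\,dv_\ep=\int_X|\dbar_tp_j|^2_{\ep,h}\,dv_\ep-\delta_j(\ep),\qquad 1\leq j\leq\ell.
\end{equation}
For $j=\ell$, both terms on the right vanish.

\begin{lemma}
\label{lem:error}
Put $\kappa_{\ep,t}=i\Lambda_\ep F_t-c_\ep\Id$. Then $\|\kappa_{\ep,t}\|_d\leq C(\ep+|t|)$ for each $d$, and $|\delta_j(\ep)|\leq C\ep$.
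\end{lemma}

\begin{proof}
As $F_t$ is pulled back from $B$, the section $i\Lambda_\ep F_t$ is smooth in $(\ep,t)$ up to $\ep=0$. At $(0,0)$ it is a constant multiple of $\Id$. By \eqref{eq:CWadiabatic} with $j=\ell$, the constant $c_\ep$ is the $dv_\ep$-average of $\tr(i\Lambda_\ep F_0)/\rank E$. So $\kappa_{\ep,t}$ is smooth up to $\ep=0$ and $\kappa_{0,0}=0$, which gives the first bound. The second follows from \eqref{eq:CWadiabatic} with $t=0$ and $h=h_0$, for which $\dbar_0p_j=0$.
\end{proof}

\section{The linear theory}
\label{sec:linear}

Let $\Delta_\ep=\nabla^*\nabla$ be the Laplacian on $W$ with respect to $\om_\ep$, and put
$$
Q_\ep(u,v)=\int_X\langle\nabla u,\nabla v\rangle_\ep\,dv_\ep=\int_X\langle\Delta_\ep u,v\rangle\,dv_\ep.
$$
By Lemma \ref{lem:hypotheses}, $\ker\Delta_\ep=\fz$. Let $\Pi_\ep$ be the $L^2(dv_\ep)$-orthogonal projection onto $\fz$. Let $P_\ep$ be the Green operator, so that $\Delta_\ep P_\ep=1-\Pi_\ep$ and $\Pi_\ep P_\ep=0$. In this section we bound $P_\ep$ independently of $\ep$.

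\subsection{The weighted norms}
Fix finitely many vector fields $\zeta_a$ spanning $TX$, each of which is either vertical or the horizontal lift of a vector field on $B$. Then $[\zeta_a,\eta]$ is vertical whenever $\eta$ is. For a word $I=(a_1,\dots,a_d)$, put $|I|=d$ and $\nabla_I=\nabla_{\zeta_{a_1}}\cdots\nabla_{\zeta_{a_d}}$. The norm $\|u\|_d$ is equivalent to $\sum_{|I|\leq d}\|\nabla_Iu\|_0$. For sections of $W$, we define
$$
\|u\|_{0,\ep}^2=\int_X|u|^2\,dv_0+Q_\ep(u,u),\qquad \|u\|_{d,\ep}=\sum_{|I|\leq d}\|\nabla_Iu\|_{0,\ep}.
$$
For fixed $\ep$, the norm $\|\cdot\|_{d,\ep}$ is equivalent to $\|\cdot\|_{d+1}$.

\begin{definition}
An \emph{admissible operator} on sections of $W$ is a family
$$
D=\nabla_\xi+\ep^{-1/2}\nabla_\eta+b,
$$
where $\xi$ is a vector field, $\eta$ is a vertical vector field and $b$ is an endomorphism of $W$, all smooth on $[0,\ep_0]\times X$. An \emph{admissible form} is a finite sum of bilinear forms $\int_X\langle Du,D'v\rangle\,dv_0$ with $D$ and $D'$ admissible.
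\end{definition}

By \eqref{eq:cometric} and a partition of unity, $Q_\ep$ is an admissible form. Again by \eqref{eq:cometric}, any admissible operator $D$ and any admissible form $S$ satisfy
\begin{equation}
\label{eq:bounded}
\|Du\|_0\leq C\|u\|_{0,\ep},\qquad |S(u,v)|\leq C\|u\|_{0,\ep}\|v\|_{0,\ep}.
\end{equation}

\begin{lemma}
\label{lem:commutator}
Let $\zeta$ be one of the $\zeta_a$. If $D$ is an admissible operator, so is $[\nabla_\zeta,D]$. If $S$ is an admissible form, so is $S(\nabla_\zeta u,v)+S(u,\nabla_\zeta v)$.
\end{lemma}

\begin{proof}
The curvature $F^W$ of $W$ is pulled back from $B$, so $F^W(\zeta,\eta)=0$ for $\eta$ vertical. Hence
$$
[\nabla_\zeta,D]=\nabla_{[\zeta,\xi]}+\ep^{-1/2}\nabla_{[\zeta,\eta]}+F^W(\zeta,\xi)+\nabla_\zeta b,
$$
which is admissible because $[\zeta,\eta]$ is vertical. If $S(u,v)=\int_X\langle Du,D'v\rangle\,dv_0$, the divergence theorem shows that $S(\nabla_\zeta u,v)+S(u,\nabla_\zeta v)$ equals
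$$
-\int_X\Big(\langle[\nabla_\zeta,D]u,D'v\rangle+\langle Du,[\nabla_\zeta,D']v\rangle+\langle(\operatorname{div}\zeta)Du,D'v\rangle\Big)\,dv_0,
$$
where the divergence is taken with respect to $dv_0$. This form is admissible.
\end{proof}

By the first assertion, $\nabla_ID=\sum_{|J|\leq|I|}D_J\nabla_J$ with each $D_J$ admissible. So \eqref{eq:bounded} gives $\|Du\|_d\leq C\|u\|_{d,\ep}$. Applying this to $\Id$, to the $\nabla_{\zeta_a}$, and to $\ep^{-1/2}\nabla_\eta$ for finitely many $\eta$ spanning $\cV$, we obtain
\begin{equation}
\label{eq:control}
\|u\|_{d+1}+\ep^{-1/2}\big\|(\nabla u)|_\cV\big\|_d\leq C\|u\|_{d,\ep}.
\end{equation}

\subsection{Estimating the Green operator}

\begin{proposition}
\label{prop:green}
For each $d\geq0$ there is $C>0$ such that
$$
\|P_\ep\phi\|_{d,\ep}\leq C\|\phi\|_d
$$
for all $\ep\in(0,\ep_0]$ and all $\phi\in L^2_d(X,W)$.
\end{proposition}

\begin{proof}
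By density we may take $\phi$ smooth. Put $u=P_\ep\phi$. The $L^2(dv_\ep)$ norms are uniformly equivalent and $\fz$ is finite dimensional, so $\|\Delta_\ep u\|_d=\|\phi-\Pi_\ep\phi\|_d\leq C\|\phi\|_d$. We argue by induction on $d$.

The section $u$ has the least $L^2(dv_\ep)$ norm in $u+\fz$. The Poincar\'e inequality for the fixed metric, together with \eqref{eq:cometric}, thus gives
$$
\|u\|_0^2\leq C\inf_{z\in\fz}\|u-z\|_0^2\leq C\|\nabla u\|_0^2\leq CQ_\ep(u,u).
$$
Hence $\|u\|_{0,\ep}^2\leq CQ_\ep(u,u)\leq C\|\Delta_\ep u\|_0\|u\|_{0,\ep}$, which is the case $d=0$.

Now let $|I|=d\geq1$, let $v=\nabla_Iu$, and let $I'$ be the word $I$ reversed. In $Q_\ep(u,\nabla_{I'}v)$, use Lemma \ref{lem:commutator} to move the derivatives one at a time from the second argument to the first, and do the same in each error term that appears. This gives admissible forms $S_J$, independent of $u$, with
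$$
Q_\ep(v,v)=Q_\ep(\nabla_Iu,v)=(-1)^dQ_\ep(u,\nabla_{I'}v)+\sum_{|J|<d}S_J(\nabla_Ju,v).
$$
Integrating by parts $d$ times,
$$
|Q_\ep(u,\nabla_{I'}v)|=\Big|\int_X\langle\Delta_\ep u,\nabla_{I'}v\rangle\,dv_\ep\Big|\leq C\|\phi\|_d\|v\|_0.
$$
By \eqref{eq:bounded}, the sum over $J$ is at most $C\|u\|_{d-1,\ep}\|v\|_{0,\ep}$. By \eqref{eq:control}, $\|v\|_0\leq C\|u\|_{d-1,\ep}$. Altogether,
$$
\|v\|_{0,\ep}^2\leq C\big(\|\phi\|_d+\|u\|_{d-1,\ep}\big)\|v\|_{0,\ep},
$$
and the induction hypothesis finishes the proof.
\end{proof}

\section{Producing the HYM connections}
\label{sec:construction}

We let $t$ vary in the cube
$$
\cC_\ep=[0,\ep^{1/3}]^{\ell-1},
$$
which is a point if $\ell=1$. Let $\sigma_j$ be the involution equal to $\Id$ on $\cG_1\oplus\dots\oplus\cG_j$ and to $-\Id$ on the other summands. If $t_j=0$, then $\sigma_j$ commutes with $\gamma_t$ and $\gamma_t^*$, so it is parallel for $\nabla_t$ as well as for $\nabla$.

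\subsection{Solving the equation modulo $\fz$}

\begin{proposition}
\label{prop:contraction}
For all sufficiently small $\ep$ and all $t\in\cC_\ep$, there is a smooth section $u=u_{\ep,t}$ of $W$ with the following properties.
\begin{enumerate}
\item[(i)] The endomorphism $f=\Id+u$ satisfies $\frac12\Id\leq f\leq2\Id$, and the metric $h=h_{\ep,t}=h_0(f\,\cdot,\cdot)$ on $\pi^*E_t$ satisfies $f\,(K_h-c_\ep\Id)\in\fz$.
\item[(ii)] The map $t\mapsto u_{\ep,t}$ is continuous from $\cC_\ep$ to $C^1$.
\item[(iii)] If $t_j=0$, then $u_{\ep,t}$ commutes with $\sigma_j$.
\item[(iv)] For each $d$, we have $\|u_{\ep,t}\|_{d+1}\leq C(\ep+|t|)$ on $\cC_\ep$, once $\ep$ is small enough in terms of $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\kappa=\kappa_{\ep,t}$ and $\Delta_{\ep,t}=i\Lambda_\ep(\dbar_t\partial_t-\partial_t\dbar_t)$. By \eqref{eq:semilinear},
$$
f\,(K_h-c_\ep\Id)=\tfrac12\Delta_\ep u+R(u),
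$$
where $R(u)$ is the section of $W$ given by
$$
R(u)=\kappa+\tfrac12(u\kappa+\kappa u)+\tfrac12(\Delta_{\ep,t}-\Delta_\ep)u-i\Lambda_\ep(\dbar_tu\wedge f^{-1}\partial_tu).
$$
We look for a fixed point of $T(u)=-2P_\ep R(u)$, since such a point satisfies
\begin{equation}
\label{eq:projected}
\tfrac12\Delta_\ep u+R(u)=\Pi_\ep R(u)\in\fz.
\end{equation}
Fix $d\geq d_0:=n+m+1$, so that $L^2_d$ is an algebra and embeds in $C^0$. We work in the ball
$$
\cB_d=\{u\in L^2_{d+1}(X,W):\ \|u\|_{d,\ep}\leq\ep^{1/4}\}.
$$
For small $\ep$, \eqref{eq:control} shows that $\frac12\Id\leq f\leq2\Id$ on $\cB_d$. By the Neumann series, $u\mapsto f^{-1}$ is then bounded and Lipschitz on $\cB_d$ for the norm $\|\cdot\|_d$, uniformly in $\ep$.

We estimate the last two terms of $R$. The operator $(\dbar_t\partial_t-\partial_t\dbar_t)-(\dbar_0\partial_0-\partial_0\dbar_0)$ has order at most one. Each of its terms contains a factor $\gamma_t$, $\gamma_t^*$, $\partial_0\gamma_t$ or $\dbar_0\gamma_t^*$. These forms are $O(|t|)$ and are pulled back from $B$, so the singular part of \eqref{eq:contraction} does not contribute. Thus
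$$
\|(\Delta_{\ep,t}-\Delta_\ep)u\|_d\leq C|t|\,\|u\|_{d+1}\leq C|t|\,\|u\|_{d,\ep}.
$$
Next, $\nabla_tu$ and $\nabla u$ agree on $\cV$. For any endomorphism $w$, \eqref{eq:contraction} and \eqref{eq:control} therefore give
\begin{align*}
\|\Lambda_\ep(\dbar_tu\wedge w\,\partial_tv)\|_d
&\leq C\|w\|_d\Big(\|u\|_{d+1}\|v\|_{d+1}+\ep^{-1}\big\|(\nabla u)|_\cV\big\|_d\big\|(\nabla v)|_\cV\big\|_d\Big)\\
&\leq C\|w\|_d\|u\|_{d,\ep}\|v\|_{d,\ep}.
\end{align*}
Combining these bounds with Lemma \ref{lem:error} and Proposition \ref{prop:green}, we find for $u,v\in\cB_d$ and $t\in\cC_\ep$ that
$$
\|T(0)\|_{d,\ep}\leq C(\ep+|t|)\leq C\ep^{1/3},\qquad
\|T(u)-T(v)\|_{d,\ep}\leq C\ep^{1/4}\|u-v\|_{d,\ep}.
$$
So when $\ep$ is small in terms of $d$, the map $T$ sends $\cB_d$ to itself and is $\frac12$-Lipschitz. Its unique fixed point has norm at most $2\|T(0)\|_{d,\ep}$.

Let $u_{\ep,t}$ be the fixed point in $\cB_{d_0}$. Since $R$ involves only first derivatives, elliptic regularity for \eqref{eq:projected} shows that $u_{\ep,t}$ is smooth. This proves (i). The contraction is uniform in $t$ and depends continuously on $t$, and $L^2_{d_0+1}$ embeds in $C^1$. This proves (ii). If $t_j=0$, conjugation by the unitary involution $\sigma_j$ preserves $\cB_{d_0}$ and commutes with $P_\ep$ and $R$. By uniqueness it fixes $u_{\ep,t}$, which is (iii). Finally $\cB_d\subset\cB_{d_0}$, so the fixed point in $\cB_d$ is again $u_{\ep,t}$. With \eqref{eq:control}, this gives (iv).
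\end{proof}

\subsection{Choosing the deformation parameters}
Fix a small $\ep$. For $t\in\cC_\ep$, let $p_j$ be the orthogonal projection onto $\pi^*\cF_j$ for the metric $h=h_{\ep,t}$, and put
$$
e_j(t)=\int_X|\dbar_tp_j|^2_{\ep,h}\,dv_\ep.
$$
These functions are continuous on $\cC_\ep$, by Proposition \ref{prop:contraction} (ii).

\begin{lemma}
\label{lem:reduction}
If $e_j(t)=\delta_j(\ep)$ for $1\leq j\leq\ell-1$, then $h_{\ep,t}$ is a Hermite--Einstein metric on $\pi^*E_t$ with respect to $\om_\ep$.
\end{lemma}

\begin{proof}
Write $f\,(K_h-c_\ep\Id)=\sum_iz_i\Id_{\cG_i}$ with $z_i\in\R$. The diagonal block of $f$ on $\cG_1\oplus\dots\oplus\cG_j$ is positive definite. Let $\psi_j$ be its inverse, extended by zero on the other summands. Then $\psi_jf$ is the identity on $\pi^*\cF_j$ and vanishes on its $h$-orthogonal complement, so $p_j=\psi_jf$. The right hand side of \eqref{eq:CWadiabatic} vanishes for $j<\ell$ by assumption, and always for $j=\ell$. Therefore
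$$
\sum_{i\leq j}z_i\int_X\tr(\psi_j\Id_{\cG_i})\,dv_\ep=0,\qquad 1\leq j\leq\ell.
$$
This is a triangular system with positive diagonal entries, so all the $z_i$ vanish.
\end{proof}

\begin{lemma}
\label{lem:faces}
There is $a>0$, independent of $\ep$, such that for $t\in\cC_\ep$ and $1\leq j\leq\ell-1$:
\begin{enumerate}
\item[(i)] $e_j(t)=0$ if $t_j=0$;
\item[(ii)] $e_j(t)\geq a\,t_j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t_j=0$, then $f$ commutes with $\sigma_j$. So $p_j=\frac12(\Id+\sigma_j)$, which is $\nabla_t$-parallel. This proves (i).

For (ii), consider the $\Hom(\cG_{j+1},\cG_j)$ block of
$$
\dbar_tp_j=\dbar_0p_j+\gamma_tp_j-p_j\gamma_t.
$$
The term $\gamma_tp_j$ takes values in $\pi^*\cF_{j-1}$, so it does not contribute. Moreover $\gamma_t$ maps $\pi^*\cG_{j+1}$ into $\pi^*\cF_j$, where $p_j$ is the identity. The block is therefore
$$
\dbar_0b-t_j\,\pi^*\gamma_{j,j+1},
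$$
where $b$ is the corresponding block of $p_j$. By Lemma \ref{lem:hypotheses} (ii), $\|\dbar_tp_j\|_0\geq C^{-1}t_j$. Finally, $e_j(t)\geq C^{-1}\|\dbar_tp_j\|_0^2$, by \eqref{eq:cometric} and because $\frac12h_0\leq h\leq2h_0$.
\end{proof}

\begin{proposition}
\label{prop:solution}
Assume that $\mu_\infty(\cF_j)\leq\mu_\infty(E)$ for $1\leq j\leq\ell-1$. For all sufficiently small $\ep$, there is $t\in\cC_\ep$ such that $h_{\ep,t}$ is Hermite--Einstein on $\pi^*E_t$ with respect to $\om_\ep$, and
\begin{equation}
\label{eq:rate}
a\,t_j^2\leq\delta_j(\ep)\leq C\ep.
\end{equation}
Moreover, $t_j=0$ if and only if $\mu_\infty(\cF_j)=\mu_\infty(E)$.
\end{proposition}

\begin{proof}
For small $\ep$, the assumption and Lemma \ref{lem:error} give $0\leq\delta_j(\ep)\leq C\ep\leq a\ep^{2/3}$. Put $\Phi_j(t)=e_j(t)-\delta_j(\ep)$. By Lemma \ref{lem:faces},
$$
\Phi_j\leq0\ \text{ on }\{t_j=0\},\qquad \Phi_j\geq0\ \text{ on }\{t_j=\ep^{1/3}\}.
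$$
These signs force $\Phi=(\Phi_1,\dots,\Phi_{\ell-1})$ to vanish at some $t\in\cC_\ep$. This is the Poincar\'e--Miranda theorem \cite{Mir}. Indeed, by Brouwer's theorem, the map sending $t$ to the point of $\cC_\ep$ nearest to $t-\Phi(t)$ has a fixed point. At that point, $\Phi_j>0$ would imply $t_j=0$ and $\Phi_j<0$ would imply $t_j=\ep^{1/3}$, and both are excluded.

At a zero of $\Phi$, Lemma \ref{lem:reduction} applies. Since $e_j(t)=\delta_j(\ep)$, Lemma \ref{lem:faces} gives \eqref{eq:rate}, and shows that $t_j=0$ exactly when $\delta_j(\ep)=0$.
\end{proof}

\begin{remark}
If $\mu_k(E)-\mu_k(\cF_j)$ has degree $n-q_j$ in $k$, then \eqref{eq:rate} gives $t_j=O(k^{-(q_j-1)/2})$. This is the rate that is prescribed at the start of the construction in \cite[Section 5.3]{ST}. Here the orders $q_j$ play no role in the proof.
\end{remark}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
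Let $\ep=k^{-1}$, and take $t$ as in Proposition \ref{prop:solution}. All the $t_j$ are positive, so $\dbar_t$ is gauge equivalent to $\dbar_E$. The endomorphism $g=(\Id+u_{\ep,t})^{1/2}$ is an isometry from $h_{\ep,t}$ to $h_0$. It carries the Chern connection of $(\pi^*E_t,h_{\ep,t})$ to the $h_0$-unitary connection
$$
A_k=g\circ\dbar_t\circ g^{-1}+g^{-1}\circ\partial_t\circ g.
$$
So $A_k$ is a HYM connection on $\pi^*E$ for $\om_\ep$, and hence for $k\om_\ep=\om_X+k\pi^*\om_B$.

Fix $d\geq d_0$. By \eqref{eq:rate} and Proposition \ref{prop:contraction} (iv), both $|t|$ and $\|u_{\ep,t}\|_{d+1}$ are $O(k^{-1/2})$. For large $k$, the binomial series for $g^{\pm1}$ converge in the algebra $L^2_{d+1}$, so $\|g^{\pm1}-\Id\|_{d+1}=O(k^{-1/2})$. Therefore
$$
A_k-\pi^*A=\gamma_t-\gamma_t^*-(\dbar_tg)g^{-1}+g^{-1}\partial_tg
$$
is $O(k^{-1/2})$ in $L^2_d$.
\end{proof}

\subsection{Consequences for stability}

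\begin{proof}[Proof of Corollary \ref{cor:stability}]
The conditions on the slopes are clearly necessary. Assume that $\mu_\infty(\cF_j)\leq\mu_\infty(E)$ for all $j\geq1$, and let $j_1<\dots<j_s=\ell$ be the indices where equality holds. Put $j_0=0$ and $\cQ_r=\cF_{j_r}/\cF_{j_{r-1}}$. For $t$ as in Proposition \ref{prop:solution}, we have $E_t\simeq\bigoplus_r\cQ_r$. The pullback of this sum is $h_{\ep,t}$-orthogonal, by Proposition \ref{prop:contraction} (iii). So each $\pi^*\cQ_r$ is Hermite--Einstein, and hence polystable, of slope $\mu_k(E)$.

Suppose that $\pi^*\cQ_r$ were not stable. It would have a non-trivial holomorphic idempotent, which descends to $B$ by Lemma \ref{lem:descent}. Then $\cQ_r$ would be a direct sum of two non-zero semistable bundles of the same slope. Starting a Jordan--H\"older filtration of $\cQ_r$ in one summand or in the other would give two such filtrations of $E$, contrary to $(H1)$.

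Thus the $\pi^*\cF_{j_r}$ filter $\pi^*E$ with stable quotients of equal slope. It follows that $\pi^*E$ is semistable, that this is a Jordan--H\"older filtration, and that $\pi^*E$ is stable when $s=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} N.~Buchdahl and G.~Schumacher, \emph{Polystable bundles and representations of their automorphisms}, Complex Manifolds \textbf{9} (2022), 78--113.

\bibitem{CT} A.~Clarke and C.~Tipler, \emph{Semi-stability and local wall-crossing for hermitian Yang--Mills connections}, arXiv:2304.05245.

\bibitem{Del} R.~Delloque, \emph{Continuity of HYM connections with respect to metric variations}, arXiv:2403.16814.

\bibitem{Don} S.~K. Donaldson, \emph{Infinite determinants, stable bundles and curvature}, Duke Math. J. \textbf{54} (1987), 231--247.

\bibitem{DS} S.~Dostoglou and D.~A. Salamon, \emph{Self-dual instantons and holomorphic curves}, Ann. of Math. (2) \textbf{139} (1994), 581--640.

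\bibitem{Fin} J.~Fine, \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. \textbf{68} (2004), 397--432.

\bibitem{Kle} N.~Klemyatin, \emph{Limiting properties of Hermitian-Einstein metrics under variation of the K\"ahler class}, arXiv:2611.03025.

\bibitem{Kob} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem{KN} J.~J. Kohn and L.~Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure Appl. Math. \textbf{18} (1965), 443--492.

\bibitem{Leu} N.~C. Leung, \emph{Einstein type metrics and stability on vector bundles}, J. Differential Geom. \textbf{45} (1997), 514--546.

\bibitem{Mir} C.~Miranda, \emph{Un'osservazione su un teorema di Brouwer}, Boll. Un. Mat. Ital. (2) \textbf{3} (1940), 5--7.

\bibitem{NT} A.~Napame and C.~Tipler, \emph{Toric sheaves, stability and fibrations}, arXiv:2210.04587.

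\bibitem{ST} L.~M. Sektnan and C.~Tipler, \emph{Hermitian Yang--Mills connections on pullback bundles}, Calc. Var. Partial Differential Equations \textbf{63} (2024), Paper No.~13. Numbering as in arXiv:2006.06453.

\bibitem{Sim} C.~T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem{Sze} G.~Sz\'ekelyhidi, \emph{The K\"ahler--Ricci flow and K-polystability}, Amer. J. Math. \textbf{132} (2010), 1077--1090.

\bibitem{UY} K.~Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

\end{thebibliography}

\end{document}
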